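# A polylogarithmic approximation for min-max regret spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with $n$ vertices and $K$ cost scenarios, the min-max regret spanning tree problem asks for a tree whose largest excess over the scenario optima is as small as possible. Kasperski and Zieliński proved an almost logarithmic hardness of approximation, but the best known approximation ratio has remained linear in $K$. We give a deterministic, strongly polynomial $O(\log n\log K)$-approximation. The algorithm is local search on an $\ell_q$-norm of the regrets, exchanging at most two edges at a time. Its analysis rests on a new exchange theorem for pairs of spanning trees.

## 1. Introduction

Let $G=(V,E)$ be a connected loopless multigraph with $n\ge2$ vertices, and put $L=\lceil\log_2 n\rceil$. For $c\in\mathbb R^E$, let $\operatorname{mst}(c)$ be the minimum cost of a spanning tree. The *regret* of a spanning tree $T$ is
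$$\operatorname{reg}_c(T)=c(T)-\operatorname{mst}(c).$$
In **Min-Max Regret Spanning Tree** we are given scenarios $c^1,\dots,c^K\in\mathbb Q^E$, where $K\ge 2$ is part of the input. We seek a spanning tree minimizing $\max_k\operatorname{reg}_{c^k}(T)$. This is one of the basic problems of robust discrete optimization [9].

### Previous results

The problem is NP-hard for two scenarios [9] and has an FPTAS for each fixed $K$ [1]. For unbounded $K$, the known bounds are exponentially far apart.

* **Hardness.** Kasperski and Zieliński [7] ruled out ratio $O(\log^{1-\varepsilon}N)$ for every $\varepsilon>0$, where $N$ is the input size, unless NP has quasi-polynomial time algorithms. The same holds for ratio $O(\log^{1-\varepsilon}K)$ [6].
* **Algorithms.** A minimum spanning tree for the average scenario is a $K$-approximation; see the surveys [2, 8]. Chassein and Goerigk [4] improved this to $\varepsilon K$ for every fixed $\varepsilon>0$. To our knowledge, this is the best ratio previously known.

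The *min-max* problem, which minimizes $\max_k c^k(T)$ for nonnegative costs, is much better understood. It has an $O(\log^2 n)$-approximation for polynomially many scenarios [7]. The swap rounding of Chekuri, Vondrák and Zenklusen [5] gives ratio $O(\log K/\log\log K)$.

Those algorithms round a linear relaxation, and for regret the natural relaxation has gap $K$. Take a cycle with $K$ edges. In scenario $k$, let edge $k$ cost $0$ and all other edges cost $1$. Every spanning tree has maximum regret $1$, whereas the average of all spanning trees has regret $1/K$ in every scenario.

### New results

**Theorem 1.** *Min-Max Regret Spanning Tree has a deterministic, strongly polynomial approximation algorithm with ratio*
$$\rho=\min\bigl\{K,\ 2200\,\lceil\log_2 n\rceil\,\lceil\log_2K\rceil\bigr\}.$$
*The costs may have arbitrary signs.*

Under the complexity assumption of [7], the best achievable ratio therefore lies between $\log^{1-\varepsilon}N$ and $O(\log^2N)$. We have not optimized constants.

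We work in a slightly more general setting. Fix benchmarks $z_k\le\operatorname{mst}(c^k)$ and put
$$r_k(T)=c^k(T)-z_k,\qquad r(T)=(r_1(T),\dots,r_K(T)).$$
Thus $r_k(T)\ge\operatorname{reg}_{c^k}(T)\ge0$, and regret is the case $z_k=\operatorname{mst}(c^k)$. A *neighbor* of $T$ is a spanning tree $T'$ with $|T'\setminus T|\le2$.

**Theorem 2 (local optima).** *Let $q\ge1$ be an integer and let $\Phi(T)=\sum_k r_k(T)^q$. Suppose that no neighbor $T'$ of $T$ satisfies*
$$\Phi(T')<\Bigl(1-\frac1{200Ln}\Bigr)\Phi(T).\tag{1}$$
*Then $\|r(T)\|_q\le1100\,qL\,\|r(O)\|_q$ for every spanning tree $O$.*

Both theorems follow from an exchange theorem. Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

**Theorem 3 (exchange theorem).** *Let $T$ and $O$ be spanning trees, and let $0\le p_k\le\lambda_k$ for $k=1,\dots,K$. Put*
$$P=\sum_kp_k\,r_k(T),\qquad Q=\sum_k\lambda_k\,r_k(O).$$
*If $P>400LQ$, then $T$ has a neighbor $T'$ for which the changes $\Delta_k=c^k(T')-c^k(T)$ satisfy*

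1. *$\Delta_k\le2r_k(O)$ for every $k$;*
2. *$\displaystyle\sum_k\bigl(p_k\Delta_k^--\lambda_k\Delta_k^+\bigr)>\frac{P}{200Ln}$.*

So if $T$ is much worse than $O$, some small exchange is profitable even when increases are charged at a higher rate than decreases are credited. Moreover, that exchange damages no scenario by much.

### Idea of the proof

Replacing an edge $f\in T$ by an edge on the $O$-path between the ends of $f$ increases each cost by at most the regret of $O$. There are two difficulties. The replacement need not produce a tree. Also, the increases caused by many different replacements may add up to far more than the regret of $O$.

For the first difficulty, we fix a cost threshold and consider the components formed by the *cheap edges of $T$* and the *expensive edges of $O$*. If $T$ is much worse than $O$ at this threshold, many of these components support one or two replacements that together produce a tree.

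For the second, we spread the regret of $O$ over the vertices so that the increase caused by a replacement is bounded by the weight of a path in $O$. We then cut $O$ at $L$ different scales to bound the number of components whose replacements are unprofitable.

The proofs are self-contained. The level-set formula for tree costs and the decomposition of a tree by lowest common ancestors are standard. The use of a power potential with Hölder's inequality is borrowed from load balancing [3].

## 2. Spreading regret over the vertices

For a spanning tree $T$ and an edge $g\in E$, let $T[g]$ be the path in $T$ between the ends of $g$. For $W\subseteq V$, let $\delta_T(W)$ be the set of edges of $T$ with exactly one end in $W$.

For $U\subseteq E$, let $\kappa(U)$ be the number of components of $(V,U)$. The *deficiency* of $T$ on $U$ is
$$\operatorname{def}_T(U)=\kappa(T\cap U)-\kappa(U)=n-\kappa(U)-|T\cap U|\ \ge 0.$$
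Given a cost vector $c$ and a *level* $t\in\mathbb R$, write $E_t=\{e:c_e\le t\}$.

**Lemma 4.** $\displaystyle\operatorname{reg}_c(T)=\int_{\mathbb R}\operatorname{def}_T(E_t)\,dt$.

*Proof.* Let $M$ be a minimum spanning tree found by Kruskal's algorithm. Then $\operatorname{def}_M(E_t)=0$ for all $t$, so
$$\operatorname{def}_T(E_t)=|M\cap E_t|-|T\cap E_t|.$$
This vanishes for $t\ge B:=\max_ec_e$. Every spanning tree $S$ satisfies
$$c(S)=(n-1)B-\int_{-\infty}^B|S\cap E_t|\,dt.$$
Subtract this identity for $S=M$ from the one for $S=T$. ∎

Let $\mathcal F$ be a family of vertex-disjoint nonempty subtrees of a tree. An *exit* of $\mathcal F$ is a pair $(F,g)$ such that $F\in\mathcal F$ and some path from $F$ to another member of $\mathcal F$ leaves $F$ by the edge $g$.

**Lemma 5.** *A family of $m\ge1$ such subtrees has at most $2(m-1)$ exits.*

*Proof.* Contract each member to a terminal, and take the smallest subtree containing all terminals. The number of exits is the sum of the degrees of the terminals in this subtree. If the subtree has $h$ other vertices, its degrees sum to $2(m+h-1)$. Each of those $h$ vertices has degree at least two, which leaves at most $2(m-1)$ for the terminals. ∎

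Fix spanning trees $T$ and $O$. An **arc** is a pair $(f,e)$ in which $f\in T$ and $e$ is an edge of $O[f]$. Deleting $e$ from $O[f]$ leaves two paths, called the **arms** of the arc. Each arm contains one end of $f$ and may be a single vertex. For vertex weights $w$, the weight $w(A)$ of a subgraph $A$ is the total weight of its vertices.

For every arc, $O-e+f$ is a spanning tree. Hence, for every cost vector $c$,
$$c_e-c_f\le\operatorname{reg}_c(O).\tag{2}$$
The next lemma is a local version of this inequality.

**Lemma 6.** *For every $c\in\mathbb R^E$ there are weights $w_c:V\to\mathbb R_{\ge0}$ such that $w_c(V)\le2\operatorname{reg}_c(O)$ and*
$$(c_e-c_f)^+\le w_c(A)$$
*for every arc $(f,e)$ and each of its arms $A$.*

*Proof.* Fix a level $t$. For each component $C$ of $(V,E_t)$, consider the components of $(V,O\cap E_t)$ contained in $C$. They form a family of disjoint subtrees of $O$. For every exit $(F,g)$ of this family, mark the end of $g$ that lies in $F$. By Lemma 5, summed over $C$, at most $2\operatorname{def}_O(E_t)$ vertices are marked at level $t$.

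Let $w_c(v)$ be the measure of the set of levels at which $v$ is marked. Lemma 4 gives $w_c(V)\le2\operatorname{reg}_c(O)$.

Now let $(f,e)$ be an arc with $f=uv$, let $A$ be its arm containing $u$, and suppose $c_f\le t<c_e$. The vertices $u,v$ lie in the same component of $(V,E_t)$ but in different components of $(V,O\cap E_t)$. Starting from $u$, the path $O[f]$ leaves the latter component of $u$ at or before the edge $e$. So $A$ contains a vertex marked at level $t$. Integrating over $t\in[c_f,c_e)$ proves the claim. ∎

## 3. Steep exchanges

In this section we fix spanning trees $T,O$, one cost vector $c$, and arbitrary weights $w:V\to\mathbb R_{\ge0}$.

The **length** $\ell(f,e)$ of an arc is the smaller of the weights of its two arms. The arc is **steep** if
$$c_f-c_e>\ell(f,e).$$
A **steep exchange** consists of one or two steep arcs $(f_i,e_i)$, with distinct $f_i$ and distinct $e_i\notin T$, such that replacing the $f_i$ by the $e_i$ in $T$ gives a spanning tree.

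**Proposition 7.** *Suppose that*
$$c_e-c_f\le\ell(f,e)\quad\text{for every arc }(f,e).\tag{3}$$
*If there is no steep exchange, then*
$$\operatorname{reg}_c(T)\le3\operatorname{reg}_c(O)+90L\,w(V).$$

### 3.1 Cells

Fix a level $t$, and write $a_t=\operatorname{def}_T(E_t)$ and $b_t=\operatorname{def}_O(E_t)$. The **cells** at level $t$ are the vertex sets of the components of $(V,H_t)$, where
$$H_t=(T\cap E_t)\cup(O\setminus E_t).$$
A cell is *proper* if it is not all of $V$. No edge of $H_t$ leaves a cell $W$, so
$$c_e\le t<c_f\qquad\text{for all }e\in\delta_O(W),\ f\in\delta_T(W).\tag{4}$$
In particular, no edge of $\delta_O(W)$ belongs to $T$.

For a proper cell $W$, define two maps.

* For $f\in\delta_T(W)$, follow $O[f]$ from the end of $f$ in $W$. Let $\alpha_W(f)\in\delta_O(W)$ be the first edge that leaves $W$.
* For $e\in\delta_O(W)$, follow $T[e]$ from the end of $e$ in $W$. Let $\beta_W(e)\in\delta_T(W)$ be the first edge that leaves $W$.

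Then $(f,\alpha_W(f))$ is an arc with one arm entirely inside $W$. Let $R_W$ be the image of $\beta_W$. It is nonempty because $O$ is connected. Call a proper cell **simple** if $|R_W|\le2$.

**Lemma 8.** *There are at least $a_t/3-b_t$ simple cells at level $t$.*

*Proof.* We have
$$|H_t|=|T\cap E_t|+(n-1)-|O\cap E_t|=n-1-a_t+b_t.$$
So there are at least $a_t-b_t+1$ cells, and at least $a_t-b_t$ proper ones. We claim that
$$\sum_{W\text{ proper}}|R_W|\le2a_t.\tag{5}$$
Given (5), at most $2a_t/3$ proper cells have $|R_W|\ge3$, and the lemma follows.

To prove (5), delete from $T$ all edges joining different cells, and call the remaining subtrees *pieces*. Every component of $(V,T\cap E_t)$ lies in a single piece.

Let $C$ be a component of $(V,E_t)$, and suppose it contains $a_C+1$ components of $(V,T\cap E_t)$. Then $\sum_Ca_C=a_t$. The family $\mathcal F_C$ of pieces that meet $C$ has at most $a_C+1$ members. By Lemma 5, applied in $T$, it has at most $2a_C$ exits.

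Consider a proper cell $W$ and an edge $e=xy\in\delta_O(W)$ with $x\in W$. By (4), $e\in E_t$, so $x$ and $y$ lie in the same component $C$. They lie in different pieces, both in $\mathcal F_C$. Let $F$ be the piece containing $x$. Starting from $x$, the path $T[e]$ first leaves $W$ exactly when it leaves $F$. Hence $(F,\beta_W(e))$ is an exit of $\mathcal F_C$.

A piece determines the cell containing it. So distinct pairs $(W,f)$ with $f\in R_W$ give distinct exits. There are at most $\sum_C2a_C=2a_t$ exits in all, which proves (5). ∎

Call a proper cell $W$ **blocked** if the arc $(f,\alpha_W(f))$ is not steep for some $f\in\delta_T(W)$.

**Lemma 9.** *If some simple cell is not blocked, then there is a steep exchange.*

*Proof.* Let $W$ be such a cell. All arcs $(f,\alpha_W(f))$ are steep. If some $f\in R_W$ lies on $T[\alpha_W(f)]$, then $T-f+\alpha_W(f)$ is a spanning tree and we are done.

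Otherwise $\beta_W(\alpha_W(f))\ne f$ for every $f\in R_W$. Hence $R_W$ has exactly two elements $f_1,f_2$. Put $e_i=\alpha_W(f_i)$. The path $T[e_1]$ contains $f_2$ but not $f_1$, and $T[e_2]$ contains $f_1$ but not $f_2$. In particular $e_1\ne e_2$.

Now $T-f_2+e_1$ is a spanning tree that still contains the path $T[e_2]$. This path contains $f_1$, so $T-f_2+e_1-f_1+e_2$ is also a spanning tree. ∎

### 3.2 Few cells are blocked

Let $B(t)$ be the number of blocked cells at level $t$. It depends only on $E_t$, so it is a step function.

**Lemma 10.** *If (3) holds, then $\displaystyle\int_{\mathbb R}B(t)\,dt\le30L\,w(V)$.*

*Proof.* Put $\omega=w(V)$. For each blocked cell $W$ at each level $t$, choose a non-steep arc $(f,e)=(f,\alpha_W(f))$ as its *witness*. Make the same choices at levels with the same set $E_t$. One arm of the witness lies in $W$. By (4) and non-steepness,
$$c_e\le t<c_f\le c_e+\ell(f,e).\tag{6}$$
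Thus $0<\ell(f,e)\le\omega$. If $\omega=0$, there are no blocked cells, so assume $\omega>0$. We group blocked cells by the lengths of their witnesses.

**Lengths at most $\omega/2^L$.** For such a witness, (6) gives $t\in[c_e,c_e+\omega/n)$. At any one level, an edge $e\in O$ occurs in the witnesses of at most two cells, namely those containing its ends. These cells therefore contribute at most $2(n-1)\omega/n\le2\omega$ to the integral.

**Lengths in $(s,2s]$, where $s=\omega/2^i$ and $1\le i\le L$.** We show that each of these $L$ groups contributes at most $28\omega$.

*Step 1: cutting $O$ at scale $s$.* Root $O$ and process its vertices from the leaves upward. If a vertex and its undeleted descendants together weigh more than $s$, put that vertex in a set $Z_0$ and delete it together with those descendants. The deleted sets are disjoint, so $|Z_0|\le\omega/s$. Every component of $O-Z_0$ weighs at most $s$, because its top vertex was not selected.

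Let $Z$ be the closure of $Z_0$ under taking lowest common ancestors. Every added vertex has at least two children in the union of the root paths of $Z_0$. That union has at most $|Z_0|$ childless vertices. Hence $|Z|\le2|Z_0|\le2\omega/s$.

A *link* is a path in $O$ with two distinct ends in $Z$ and no interior vertex in $Z$. The lowest common ancestor of its ends lies on the link and in $Z$, so it is one of the ends. Thus a link joins a vertex of $Z$ to its nearest proper ancestor in $Z$. It follows that there are at most $2\omega/s$ links. The interior of each link weighs at most $s$.

*Step 2: assigning cells to links.* Let $W$ have a witness $(f,e)$ with $s<\ell(f,e)\le2s$. Both arms weigh more than $s$, so both meet $Z$. Hence $e$ lies on a link $J\subseteq O[f]$ that has one end in each arm. Assign $W$, at its level, to $J$.

One arm lies in $W$, so $W$ contains an end of $J$. At any one level, at most two cells are therefore assigned to $J$.

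*Step 3: each link is used in a short range of levels.* Suppose cells at levels $t$ and $t'$ are assigned to $J$, with witnesses $(f,e)$ and $(f',e')$. Since $e'\in J\subseteq O[f]$, the pair $(f,e')$ is also an arc.

For either end $u$ of $f$, the arm of $(f,e')$ at $u$ is contained in the union of the arm of $(f,e)$ at $u$ and the interior of $J$. So
$$\ell(f,e')\le\ell(f,e)+s\le3s,$$
and (3) gives $c_{e'}\le c_f+3s$. Using (6) for both witnesses,
$$t'<c_{f'}\le c_{e'}+2s\le c_f+5s\le c_e+7s\le t+7s.$$
Thus all levels at which a cell is assigned to $J$ lie in an interval of length $7s$.

The group contributes at most $(2\omega/s)\cdot2\cdot7s=28\omega$. Summing over all groups gives $2\omega+28L\omega\le30L\omega$. ∎

*Proof of Proposition 7.* If there is no steep exchange, every simple cell is blocked by Lemma 9. Lemma 8 then gives $a_t/3-b_t\le B(t)$ for all $t$. Integrating, and using Lemmas 4 and 10, we obtain
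$$\tfrac13\operatorname{reg}_c(T)-\operatorname{reg}_c(O)\le30L\,w(V).\qquad∎$$

## 4. Proof of the exchange theorem

Assume $P>400LQ$. With the weights $w_{c^k}$ of Lemma 6, define
$$\eta=\frac P{200Ln},\qquad c=\sum_kp_kc^k,\qquad w(v)=\eta+\sum_k\lambda_kw_{c^k}(v).$$
Then
$$w(V)\le\frac P{200L}+2Q.$$
Each arm contains at least one vertex, so Lemma 6 gives, for every arc,
$$\ell(f,e)\ge\eta+\sum_k\lambda_k\,(c^k_e-c^k_f)^+.\tag{7}$$
Since $0\le p_k\le\lambda_k$, this implies (3).

We claim that a steep exchange exists. From $\operatorname{mst}(c)\ge\sum_kp_kz_k$ we get
$$\operatorname{reg}_c(O)\le\sum_kp_kr_k(O)\le Q.$$
Also,
$$\operatorname{reg}_c(T)-\operatorname{reg}_c(O)=c(T)-c(O)=P-\sum_kp_kr_k(O)\ge P-Q.$$
If there were no steep exchange, Proposition 7 would give
$$P-Q\le2\operatorname{reg}_c(O)+90L\,w(V)\le2Q+180LQ+0.45P.$$
Then $0.55P\le183LQ$, contrary to $P>400LQ$. This proves the claim.

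Let $T'$ result from a steep exchange with arcs $(f_i,e_i)$. Put $d_{ik}=c^k_{e_i}-c^k_{f_i}$, so that $\Delta_k=\sum_id_{ik}$. By (2), $d_{ik}\le r_k(O)$. There are at most two arcs, so the first assertion follows.

By steepness and (7), for each $i$,
$$-\sum_kp_kd_{ik}>\eta+\sum_k\lambda_kd_{ik}^+.$$
Sum over $i$, and use $\Delta_k^-\ge-\Delta_k$ and $\Delta_k^+\le\sum_id_{ik}^+$. This gives
$$\sum_kp_k\Delta_k^->\eta+\sum_k\lambda_k\Delta_k^+,$$
which is the second assertion. Theorem 3 is proved. ∎

## 5. Local search

### Proof of Theorem 2

Write $x=r(T)$ and $y=r(O)$. Set
$$p_k=x_k^{q-1},\qquad\lambda_k=q\,(x_k+2y_k)^{q-1},$$
with the convention $0^0=1$. Then $0\le p_k\le\lambda_k$ and $P=\Phi(T)$.

Suppose $P>400LQ$, and take the neighbor $T'$ given by Theorem 3. We have $-x_k\le\Delta_k\le2y_k$, where the lower bound holds because $r_k(T')\ge0$.

* If $\Delta_k\ge0$, the mean value theorem gives $(x_k+\Delta_k)^q\le x_k^q+\lambda_k\Delta_k^+$.
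* If $\Delta_k<0$, then $(x_k+\Delta_k)^q\le x_k^{q-1}(x_k+\Delta_k)=x_k^q-p_k\Delta_k^-$.

Hence
$$\Phi(T')-\Phi(T)\le\sum_k\bigl(\lambda_k\Delta_k^+-p_k\Delta_k^-\bigr)<-\frac{\Phi(T)}{200Ln}.$$
So $T'$ satisfies (1), a contradiction.

Therefore $P\le400LQ$. By Hölder's inequality and the triangle inequality,
$$\|x\|_q^q\le400Lq\sum_k(x_k+2y_k)^{q-1}y_k\le400Lq\,\bigl(\|x\|_q+2\|y\|_q\bigr)^{q-1}\|y\|_q.$$
If $\|x\|_q\le2q\|y\|_q$, the theorem holds. Otherwise $\|x\|_q>0$ and
$$\bigl(\|x\|_q+2\|y\|_q\bigr)^{q-1}\le(1+1/q)^{q-1}\|x\|_q^{q-1}\le2.72\,\|x\|_q^{q-1}.$$
Dividing by $\|x\|_q^{q-1}$ gives $\|x\|_q\le1100\,qL\,\|y\|_q$. ∎

### Proof of Theorem 1

The algorithm is as follows.

1. Set $z_k=\operatorname{mst}(c^k)$ for each $k$, and set $q=\lceil\log_2K\rceil$.
2. Start with $T=T_0$, a minimum spanning tree for $\sum_kc^k$.
3. While some neighbor $T'$ satisfies (1), replace $T$ by $T'$.
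4. Return $T$.

**Approximation ratio.** Let $O$ be an optimal tree and $T$ the output. Since $K^{1/q}\le2$, Theorem 2 gives
$$\|r(T)\|_\infty\le\|r(T)\|_q\le1100\,qL\,\|r(O)\|_q\le2200\,qL\,\|r(O)\|_\infty.$$
The tree $T_0$ minimizes $\|r(\cdot)\|_1$, and $\Phi$ never increases. So we also have
$$\|r(T)\|_\infty\le\|r(T_0)\|_q\le\|r(T_0)\|_1\le\|r(O)\|_1\le K\|r(O)\|_\infty.$$

**Running time.** If $\Phi(T_0)=0$, the algorithm makes no move. In general, every spanning tree $S$ satisfies
$$\|r(T_0)\|_q\le\|r(T_0)\|_1\le\|r(S)\|_1\le K\|r(S)\|_q,$$
so $\Phi(S)\ge K^{-q}\Phi(T_0)$. By (1), the number of moves is at most
$$200Ln\,q\ln K=O(n\log n\log^2K).$$
Each iteration examines $O(n^2|E|^2)$ candidate edge sets, using $O(n+Kq)$ operations for each. The number of arithmetic operations is thus polynomial in $|E|$ and $K$, and all numbers have polynomial encoding length. ∎

### Consequences

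The proof works unchanged for any rational benchmarks $z_k\le\operatorname{mst}(c^k)$. With $\rho=O(\log n\log K)$ as in Theorem 1, we obtain the following.

**Corollary 11.** *Each of these tasks can be done in deterministic polynomial time.*

1. *Given budgets $B_k>\operatorname{mst}(c^k)$ that some spanning tree meets simultaneously, find a spanning tree $T$ with*
$$c^k(T)\le\operatorname{mst}(c^k)+\rho\,\bigl(B_k-\operatorname{mst}(c^k)\bigr)\quad\text{for all }k.$$
2. *If every $\operatorname{mst}(c^k)$ is positive, minimize the maximum relative regret $\max_k\operatorname{reg}_{c^k}(T)/\operatorname{mst}(c^k)$ within a factor $\rho$.*
3. *If every $\operatorname{mst}(c^k)$ is nonnegative, minimize $\max_kc^k(T)$ within a factor $\rho$, even when edges have negative costs.*

*Proof.* For the first two tasks, divide $c^k$ by $B_k-\operatorname{mst}(c^k)$ and by $\operatorname{mst}(c^k)$, respectively, and apply Theorem 1. For the third, take $z_k=0$. ∎

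In the first part, the factor multiplies only the slack in each budget. The third part complements a theorem of [7]: with unrestricted signed costs, the min-max problem has no finite approximation ratio unless P = NP.

## 6. What remains open

Theorem 1 shows that the approximability of min-max regret spanning tree is polylogarithmic, but it does not determine the exponent. The factor $\log n$ enters the ratio only through the number of scales in Lemma 10. We do not know whether ratio $O(\log K)$, or any ratio polylogarithmic in $K$ alone, is achievable. The proof also uses the structure of trees throughout and does not cover general matroids.
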